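\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\parag}[1]{\par\vspace{2mm}\noindent{\bf #1} }
\newcommand{\vol}{\operatorname{vol}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\F{\mathbb F}

\title[Bi-Sidon sets and Solymosi's inequality]{Bi-Sidon sets and an energy version of Solymosi's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set of numbers is \emph{bi-Sidon} if neither $a+b=a'+b'$ nor $ab=a'b'$ has a nontrivial solution in it. In response to a question of Ruzsa, Pach and Zakharov showed that any $N$ reals contain a bi-Sidon subset of size $N^{\frac13+\frac7{78}-o(1)}$. We raise the exponent to $\frac49$, also for complex numbers. The new ingredient is an energy version of Solymosi's sum-product inequality: any $N$ complex numbers can be split into two parts, one with additive and the other with multiplicative energy at most $N^{\frac83+o(1)}$. We also obtain the conjectured exponent $\frac12$ for sets of rationals of height $\exp(N^{o(1)})$, and we answer a question of Pach and Zakharov about prime fields.
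\end{abstract}

\maketitle

\section{Introduction}

A solution of $a+b=a'+b'$ in an abelian group is \emph{trivial} if $\{a,b\}=\{a',b'\}$, and a set with only trivial solutions is a \emph{Sidon set}. The largest Sidon subset of $\{1,\ldots,N\}$ has size of order $N^{1/2}$~\cite{ET}. By a theorem of Koml\'os, Sulyok, and Szemer\'edi~\cite{KSS}, every set of $N$ reals has a Sidon subset of at least this order. Taking logarithms, we get the same conclusion for the equation $ab=a'b'$.
\smallskip

Ruzsa~\cite{Ruzsa06} proposed to forbid both equations at once. A subset of a commutative ring is \emph{bi-Sidon} if it is Sidon for addition and for multiplication. We write $S_{bi}(A)$ for a largest bi-Sidon subset of a finite set $A$. Ruzsa noticed that $|S_{bi}(A)|\ge cN^{1/3}$ for every set $A$ of $N$ reals. Pach and Zakharov~\cite{PZ} improved the exponent to $\frac13+\frac7{78}=0.423\ldots$ over $\R$ and to $\frac5{12}$ over $\C$, and suggested that the truth is $\frac12$.

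Their proof rests on the \emph{sum-product phenomenon}: every set has a large subset in which one of the two equations has few solutions. They used a quantitative form of this fact due to Shakan~\cite{Shakan}. With an estimate of Xue~\cite{Xue} in its place, the same proof gives the exponent $\frac{116}{271}=0.428\ldots$ over $\R$. Our main result is the following.

\begin{theorem}\label{main}
Every set $A\subset\C$ of size $N\ge3$ satisfies
\[
|S_{bi}(A)|\gg \frac{N^{4/9}}{\log^{2/9}N}.
\]
\end{theorem}

Here $X\ll Y$ and $Y\gg X$ mean that $X$ is at most an absolute constant times $Y$. We deduce Theorem~\ref{main} from a new sum-product estimate for energies, Theorem~\ref{energy} below. It has the same strength as Solymosi's bound~\cite{Solymosi}
\[
\max\{|A+A|,|A\cdot A|\}\ge N^{4/3-o(1)},
\]
which was extended to $\C$ by Konyagin and Rudnev~\cite{KR}.
\smallskip

We do not reach the exponent $\frac12$ for arbitrary sets, and that conjecture remains open. An energy estimate that gives the exponent $\theta$ by the method of~\cite{PZ} also gives the sum-product exponent $3\theta$. The best sum-product exponent that we know of is $1.3387\ldots$, due to Jia and Shen~\cite{JS}, so already $\theta=0.447$ would require a new record there. However, reduction modulo primes avoids energies altogether, and it proves the conjecture for rationals that are not too large. A second algebraic construction deals with dense subsets of prime fields.

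\begin{theorem}\label{alg}
There is an absolute constant $\delta>0$ such that the following hold.
\begin{enumerate}[(i)]
\item If $A$ is a set of $N$ rationals whose numerators and denominators have absolute value at most $H$, where $H\ge2$, then $|S_{bi}(A)|\gg N^{1/2}/\log H$.
\item For every prime $p$ and every $A\subseteq\F_p$, we have $|S_{bi}(A)|\gg|A|^{1/3+\delta}$.
\end{enumerate}
\end{theorem}

For $H\le\exp(N^{o(1)})$, part (i) gives $N^{1/2-o(1)}$, which is best possible. Part (ii) was proved in~\cite[Theorem~2(iii)]{PZ} for $|A|\le p^{1-\varepsilon}$, with $\delta$ depending on $\varepsilon$. Removing this restriction was left there as an open problem.

\section{Random parabolas, energies, proof idea}

We first recall the two facts that we borrow from~\cite{PZ}, and then state our energy estimate.

\parag{Random parabolas.}
A map $f$ from a subset of an abelian group to another abelian group is a \emph{Freiman homomorphism} if $a+b=a'+b'$ implies $f(a)+f(b)=f(a')+f(b')$. If $f$ is also injective, then preimages of Sidon sets are Sidon.

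\begin{prop}[{\cite[Proposition 2]{PZ}}]\label{embed}
Let $A$ be a set of $n$ integers and $p$ a prime with $p^2\ge32n$. Then some subset of $A$ of size at least $n/8$ admits an injective Freiman homomorphism into $\F_p^2$.
\end{prop}

For an odd prime $p$, let $\Pi$ be the image of $\{(t,t^2):t\in\F_p\}$ under a uniformly random invertible affine map of $\F_p^2$. This is a Sidon set, and it contains any given point with probability $1/p$.

\begin{prop}[{\cite[Observation 3]{PZ}}]\label{parabola}
Any three distinct points lie on $\Pi$ with probability at most $p^{-3}$, and any four distinct points with probability at most $4p^{-4}$.
\end{prop}

\parag{Energies.}
The \emph{additive energy} $E^+(A)$ and the \emph{multiplicative energy} $E^\times(A)$ are the numbers of solutions in $A$ of $a+b=a'+b'$ and of $ab=a'b'$, respectively. Balog and Wooley~\cite{BW} discovered that every set of $N$ reals has a partition $B\cup C$ with
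\[
\max\{E^+(B),E^\times(C)\}\le N^{3-\eta+o(1)},
\]
where $\eta=\frac2{33}$. This value was increased to $\frac15$ by Konyagin and Shkredov~\cite{KS}, to $\frac14$ by Rudnev, Shkredov, and Stevens~\cite{RSS}, to $\frac7{26}$ by Shakan~\cite{Shakan}, and to $\frac3{11}$ by Xue~\cite{Xue}. If we only want one subset of size at least $N/4$ with one small energy, then another inequality in~\cite{Xue} allows $\eta=\frac{77}{271}$. The resulting bi-Sidon exponent is $(1+\eta)/3$. We obtain $\eta=\frac13$.

\begin{theorem}\label{energy}
Every set $A\subset\C$ of size $N\ge3$ has a partition $A=B\cup C$ with
\[
\max\{E^+(B),E^\times(C)\}\ll N^{8/3}\log^{2/3}N.
\]
\end{theorem}

We will need weights. For a finitely supported function $w\ge0$ on $\C$ or $\C^2$, put
\[
E^+(w)=\sum_{v_1+v_2=v_3+v_4}w(v_1)w(v_2)w(v_3)w(v_4).
\]
Let $\mathcal B(R)$ be the ball of radius $R$ about the origin in $\C^2$. For bounded measurable functions $g\ge0$ and $F$ on $\C^2$, write
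\[
\langle g\rangle=\limsup_{R\to\infty}\frac1{\vol\mathcal B(R)}\int_{\mathcal B(R)}g,
\qquad \|F\|_4=\langle|F|^4\rangle^{1/4}.
\]
Then $\|\cdot\|_4$ satisfies the triangle inequality. Let $e(s)=\exp(2\pi i\operatorname{Re}s)$. The average of $e(ax+by)$ over $(x,y)\in\mathcal B(R)$ tends to $0$ unless $a=b=0$. Hence,
\begin{equation}\label{fourier}
E^+(w)^{1/4}=\Big\|\sum_{a,b}w(a,b)\,e(ax+by)\Big\|_4.
\end{equation}
In particular, $E^+(w)^{1/4}$ is subadditive in $w$, on $\C^2$ and therefore also on $\C$. It is clearly monotone.

\parag{Proof idea.}
As in Solymosi's argument, we cover $A\times A$ by lines through the origin. He adds points from neighboring lines. This does not seem to control the additive energy, because those few pairs may all have unpopular sums. We use all the lines at once, and show that a set lying on $L$ concurrent lines, with $t\le L$ points on each, has additive energy $O(L^3t^2\log t)$.

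By \eqref{fourier}, this is a statement about a sum of $L$ functions, each constant along a family of parallel lines. The sum can be very large only at points where many of its terms are large. We bound the density of such points by an analogue of the Szemer\'edi--Trotter theorem~\cite{ST} for strips. To prove it, we thicken the strips by the stopping rule of Calder\'on and Zygmund~\cite{CZ} until a second moment estimate becomes efficient. Thickening and $L^2$ estimates are also combined, in a different way, in the work of Guth, Solomon, and Wang~\cite{GSW} on well spaced tubes.
\smallskip

To return from $A\times A$ to $A$, we weight each point by the number of points on its line. These weights form a positive semidefinite matrix, of the kind used in Shkredov's eigenvalue method~\cite{Shkredov}, so one application of the Cauchy--Schwarz inequality suffices.

\section{Proof of Theorem \ref{energy}}

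For $\lambda\in\C$, define $\pi_\lambda:\C^2\to\C$ by $\pi_\lambda(x,y)=x+\lambda y$. If $\lambda\ne\lambda'$, then $(\pi_\lambda,\pi_{\lambda'})$ is a linear automorphism of $\C^2$.

\parag{Rich points of strips.}
Given $T>0$, partition $\C$ by a grid into half-open squares of side $T$, which we call \emph{tiles}. The bound in the next lemma depends neither on $T$ nor on the spacing of the slopes.

\begin{lemma}\label{strips}
Let $\Lambda\subset\C$ have $L$ elements, and let $\mu>0$. For each $\lambda\in\Lambda$, let $X_\lambda\subset\C$ be an open set which occupies at most a fraction $\mu$ of the area of every tile. Let $r\ge\max\{3,10^5\mu L\}$ be an integer, and let $Z$ be the set of points $z\in\C^2$ such that $\pi_\lambda(z)\in X_\lambda$ for at least $r$ values of $\lambda$. Then
\[
\langle1_Z\rangle\ll\frac{\mu^2L^2}{r^3}.
\]
\end{lemma}

\begin{proof}
We may assume that $r\le L$. Put $\beta=r/(12L)$ and $\alpha=7^4\mu/\beta$, so that $\mu<\alpha<1$.

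Subdivide every tile dyadically. Let $\mathcal Q_\lambda$ be the family of maximal dyadic squares in which $X_\lambda$ occupies a fraction larger than $\alpha$. These squares are pairwise disjoint, and they cover $X_\lambda$ because $X_\lambda$ is open. Together they occupy at most a fraction $\mu/\alpha$ of every tile. None of them is a whole tile, so comparing a square with its parent gives
\begin{equation}\label{cz}
\operatorname{area}(X_\lambda\cap Q)\le4\alpha\operatorname{area}(Q)
\qquad\text{for all }Q\in\mathcal Q_\lambda.
\end{equation}

Let $7Q$ denote the square concentric with $Q$ and seven times as wide. It can meet a given tile only if $Q$ lies in the $7\times7$ block of tiles centered at that tile. Thus, the union of the squares $7Q$, $Q\in\mathcal Q_\lambda$, occupies at most a fraction $7^4\mu/\alpha=\beta$ of every tile. Enlarge this union to a measurable set $Y_\lambda$ which occupies \emph{exactly} a fraction $\beta$ of every tile. Define
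\[
m(z)=|\{\lambda\in\Lambda:\pi_\lambda(z)\in Y_\lambda\}|,
\qquad Z^*=\{z:m(z)\ge r/6\}.
\]

Write $\varphi_\lambda=1_{Y_\lambda}\circ\pi_\lambda-\beta$. For $\lambda\neq\lambda'$, the preimages under $(\pi_\lambda,\pi_{\lambda'})$ of the products of two tiles partition $\C^2$ into translates of a bounded set. On each of them, $\varphi_\lambda\varphi_{\lambda'}$ has average $0$ and $\varphi_\lambda^2$ has average $\beta(1-\beta)$. Therefore, $\langle(m-\beta L)^2\rangle\le\beta L$. On $Z^*$ we have $m\le2(m-\beta L)$, and so
\begin{equation}\label{variance}
\langle m^21_{Z^*}\rangle\le4\beta L=r/3.
\end{equation}

Two distinct slopes $\lambda,\lambda'$ and two squares $Q\in\mathcal Q_\lambda$, $Q'\in\mathcal Q_{\lambda'}$ define a \emph{cell} $D$ and its \emph{core} $D^\circ$:
\[
D=\pi_\lambda^{-1}(Q)\cap\pi_{\lambda'}^{-1}(Q'),\qquad
D^\circ=\pi_\lambda^{-1}(X_\lambda\cap Q)\cap\pi_{\lambda'}^{-1}(X_{\lambda'}\cap Q').
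\]
By \eqref{cz}, we have $\vol D^\circ\le16\alpha^2\vol D$. Call $D$ \emph{heavy} if $D\subset Z^*$. We claim that \emph{every $z\in Z$ lies in the cores of at least $\frac16\binom r2$ heavy cells}.
\smallskip

Choose $r$ slopes $\lambda_1,\ldots,\lambda_r$ with $\pi_{\lambda_i}(z)\in X_{\lambda_i}$. Let $Q_i\in\mathcal Q_{\lambda_i}$ be the square containing $\pi_{\lambda_i}(z)$, let $\ell_i$ be its side, and put $\psi_i=\pi_{\lambda_i}/\ell_i$. The squares $Q_i,Q_j$ define a cell $D_{ij}$ whose core contains $z$. Say that the pair $\{i,j\}$ \emph{controls} a third index $k$ if
\[
\psi_k=\sigma\psi_i+\tau\psi_j\qquad\text{with }|\sigma|,|\tau|\le1.
\]
Any three linear forms on $\C^2$ satisfy a nontrivial linear relation. Dividing it by a coefficient of largest absolute value, we see that in every triple of indices some pair controls the third index.

If $\{i,j\}$ controls $k$ and $z'\in D_{ij}$, then
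\[
|\psi_k(z'-z)|\le|\psi_i(z'-z)|+|\psi_j(z'-z)|\le2\sqrt2<3,
\]
so $\pi_{\lambda_k}(z')\in7Q_k\subset Y_{\lambda_k}$. Hence, if $\{i,j\}$ controls at least $(r-2)/6$ indices, then $m\ge2+(r-2)/6$ throughout $D_{ij}$, and $D_{ij}$ is heavy. The number $n_0$ of such pairs satisfies
\[
\binom r3\le n_0(r-2)+\binom r2\frac{r-2}6.
\]
This gives $n_0\ge\frac16\binom r2$, as claimed.
\smallskip

The diameters of all cells are bounded by some $R_0=R_0(T,\Lambda)$. A point $z'$ lies in at most $\binom{m(z')}2$ cells, and in no heavy cell unless $z'\in Z^*$. Summing over the heavy cells $D$ that meet $\mathcal B(R)$, we obtain
\[
\frac16\binom r2\vol(Z\cap\mathcal B(R))\le\sum_D\vol D^\circ
\le16\alpha^2\sum_D\vol D\le8\alpha^2\int_{\mathcal B(R+R_0)}m^21_{Z^*}.
\]
Divide by $\vol\mathcal B(R)$ and let $R\to\infty$. By \eqref{variance}, we get $\langle1_Z\rangle\ll\alpha^2/r\ll\mu^2L^2/r^3$.
\end{proof}

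\parag{Points on concurrent lines.}
We apply Lemma~\ref{strips} to the level sets of exponential sums.

\begin{lemma}\label{lines}
Let $\Lambda\subset\C$ have $L$ elements, and let $t\ge2$. For each $\lambda\in\Lambda$, let $A_\lambda\subset\C\setminus\{0\}$ have at most $t$ elements. Then $P=\{(a,\lambda a):\lambda\in\Lambda,\ a\in A_\lambda\}$ satisfies
\[
E^+(P)\ll L^3t^2\log t+Lt^3.
\]
\end{lemma}

\begin{proof}
Put $f_\lambda(s)=\sum_{a\in A_\lambda}e(as)$ and $F=\sum_\lambda f_\lambda\circ\pi_\lambda$. Then $E^+(P)=\|F\|_4^4$ by \eqref{fourier}, and similarly $\langle|F|^2\rangle=|P|\le Lt$.

As $T\to\infty$, the average of $|f_\lambda|^2$ over a tile tends to $|A_\lambda|$, uniformly in the position of the tile. Fix $T$ so large that all these averages are at most $2t$. Then, for every $h>0$, the open set $\{|f_\lambda|>h\}$ occupies at most a fraction $2t/h^2$ of every tile.

Let $g_1(z)\ge\ldots\ge g_L(z)$ be the numbers $|f_\lambda(\pi_\lambda(z))|$ in decreasing order, with $g_2=0$ if $L=1$. For $3\le r\le L$, let $h_r=(2\cdot10^5\,tL/r)^{1/2}$. Lemma~\ref{strips} gives
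\[
\langle1_{\{g_r>h\}}\rangle\ll\frac{t^2L^2}{h^4r^3}\qquad\text{for all }h\ge h_r.
\]
Let $g_r'=g_r1_{\{g_r>h_r\}}$. Since $h_r\ge1$ and $g_r\le t$, the nonzero values of $g_r'$ fall into $O(\log t)$ intervals $(h,2h]$ with $h\ge h_r$. Hence,
\[
\|g_r'\|_4^4\ll t^2L^2r^{-3}\log t.
\]
For the two largest terms, we use
\[
\|g_2\|_4^4\le\|g_1\|_4^4\le\sum_\lambda\|f_\lambda\circ\pi_\lambda\|_4^4=\sum_\lambda E^+(A_\lambda)\le Lt^3.
\]
As $\sum_{r\le L}r^{-3/4}\ll L^{1/4}$, the function $G=g_1+g_2+\sum_{r=3}^Lg_r'$ satisfies
\[
\|G\|_4^4\ll L^3t^2\log t+Lt^3.
\]

Finally, $|F|\le h^*+G$, where $h^*=\sum_{r=3}^Lh_r\ll Lt^{1/2}$. At every point, either $|F|\le2h^*$ or $|F|\le2G$. Thus,
\[
\|F\|_4^4\le4(h^*)^2\langle|F|^2\rangle+16\|G\|_4^4,
\]
and the first term is $O(L^3t^2)$.
\end{proof}

The term $L^3t^2$ is necessary. To see this, take the points $(ju,jv)$ with $1\le j\le t$ and coprime $1\le u,v\le k$. Here $L\gg k^2$ and $|P+P|\le4k^2t^2$, so $E^+(P)\ge|P|^4/|P+P|\gg L^3t^2$.

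\parag{From multiplicative to additive energy.}
Solymosi proved that $E^\times(A)\ll|A+A|^2\log|A|$ for sets of positive reals. Every probability measure $\nu$ on $A$ has $E^+(\nu)\ge1/|A+A|$, so the next statement is an energy version of his inequality.

\begin{prop}\label{weighted}
Let $N\ge3$, let $A\subset\C\setminus\{0\}$ have at most $N$ elements, and suppose that $E^\times(A)\ge N^{5/2}$. Then there is a probability measure $\nu$ on $A$ with
\[
E^+(\nu)\ll E^\times(A)^{-1/2}\log N.
\]
\end{prop}

\begin{proof}
Write $E=E^\times(A)$. For $\lambda\in A/A$, let $A_\lambda=\{a\in A:\lambda a\in A\}$ and $t_\lambda=|A_\lambda|$, so that $\sum_\lambda t_\lambda^2=E$. Define
\[
\nu=\frac1E\sum_\lambda t_\lambda1_{A_\lambda},
\qquad W(a,b)=t_{b/a}\quad\text{for }(a,b)\in A\times A,
\]
and let $W=0$ on the rest of $\C^2$. Clearly, $\nu$ is a probability measure on $A$. We estimate $E^+(W)$ from both sides.

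For $j\ge1$ with $2^{j-1}\le N$, let $\Lambda_j=\{\lambda:2^{j-1}\le t_\lambda<2^j\}$ and $E_j=\sum_{\lambda\in\Lambda_j}t_\lambda^2$. Let $P_j$ be the set of points $(a,b)\in A\times A$ with $b/a\in\Lambda_j$. Then $W\le\sum_j2^j1_{P_j}$, and Lemma~\ref{lines} gives
\[
E^+(2^j1_{P_j})\ll|\Lambda_j|^32^{6j}\log N+|\Lambda_j|2^{7j}\ll E_j^3\log N+2^{5j}E.
\]
There are $O(\log N)$ values of $j$, and $\sum_jE_j=E$. Using subadditivity, H\"older's inequality, and $N^{5/4}\le E^{1/2}$, we get
\begin{equation}\label{upper}
E^+(W)^{1/4}\ll\log^{1/4}N\sum_jE_j^{3/4}+N^{5/4}E^{1/4}\ll E^{3/4}\log^{1/2}N.
\end{equation}

On the other hand, $W(a,b)$ counts the elements $c\in A$ with $cb/a\in A$. Substituting $\lambda=c/a$, we find that
\[
W(a,b)=\sum_\lambda1_{A_\lambda}(a)1_{A_\lambda}(b).
\]
Let $n(\lambda_1,\ldots,\lambda_4)$ be the number of solutions of $a_1+a_2=a_3+a_4$ with $a_i\in A_{\lambda_i}$. When we insert the last formula into the definition of $E^+(W)$, the two coordinates separate, and
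\[
E^+(W)=\sum_{\lambda_1,\ldots,\lambda_4}n(\lambda_1,\ldots,\lambda_4)^2.
\]
By the Cauchy--Schwarz inequality and \eqref{upper},
\begin{align*}
E^4\cdot E^+(\nu)&=\sum_{\lambda_1,\ldots,\lambda_4}t_{\lambda_1}t_{\lambda_2}t_{\lambda_3}t_{\lambda_4}\,n(\lambda_1,\ldots,\lambda_4)\\
&\le E^2\cdot E^+(W)^{1/2}\ll E^{7/2}\log N.\qedhere
\end{align*}
\end{proof}

\parag{The partition.}
We finish with a weighted form of the iteration of Balog and Wooley~\cite{BW}. Adding $0$ to $C$ increases $E^\times(C)$ by $O(N^2)$, so it is enough to partition $A\setminus\{0\}$. Put $M=N^{8/3}\log^{2/3}N\ge N^{5/2}$.

We build a function $u:A\setminus\{0\}\to[0,1]$, starting from $u=0$. At each step, let $C=\{a:u(a)<1\}$. If $E^\times(C)\le M$, we stop. Otherwise, we apply Proposition~\ref{weighted} to $C$, obtain a measure $\nu$, and replace $u$ by $u+s\nu$, with the largest $s>0$ for which $u+s\nu\le1$. Each step removes an element from $C$, so the process terminates.

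At the end, $u=\sum_is_i\nu_i$, where $\sum_is_i=\sum_au(a)\le N$. The set $B=\{a:u(a)=1\}$ satisfies $1_B\le u$, and hence
\[
E^+(B)\le\Big(\sum_is_iE^+(\nu_i)^{1/4}\Big)^4\ll N^4M^{-1/2}\log N=M.
\]
This proves Theorem~\ref{energy}. \qed

\section{Proof of Theorem \ref{main}}

We follow the deletion argument of~\cite{PZ}. We may assume that $N$ is large. After replacing $A$ by $-A$ if necessary, at least $(N-1)/2$ elements of $A$ are nonzero and have argument in $[0,\pi)$. Apply Theorem~\ref{energy} to these elements, and let $A'$ be the larger part. Then $n=|A'|\ge(N-1)/4$, and one of the two energies of $A'$ is at most some number $K$ with
\[
n^{5/2}\le K\ll N^{8/3}\log^{2/3}N.
\]
Call the corresponding equation \emph{sparse}, and the other one \emph{dense}.
\smallskip

There is an injection $A'\to\Z$ which takes the solutions of the dense equation to solutions of $x+y=x'+y'$. Indeed, a finite subset of $\C$ generates an additive group isomorphic to some $\Z^d$, and a suitable homomorphism $\Z^d\to\Z$ is injective on this subset. If the dense equation is the multiplicative one, we first take logarithms with imaginary parts in $[0,\pi)$. For this branch, $ab=a'b'$ implies $\log a+\log b=\log a'+\log b'$.

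Choose a prime $p$ with $32n\le p^2\le128n$. By Proposition~\ref{embed}, there are a set $A''\subset A'$ of size at least $n/8$ and an injection $f:A''\to\F_p^2$ such that the preimage $f^{-1}(\Pi)$ of the random parabola contains no nontrivial solution of the dense equation. Put
\[
\omega=\frac1{20}\Big(\frac nK\Big)^{1/3}\le\frac1{20\sqrt n}<\frac1p.
\]
Let $S$ be obtained by keeping each element of $f^{-1}(\Pi)$ independently with probability $\omega p$. Every element of $A''$ lies in $S$ with probability $\omega$. By Proposition~\ref{parabola}, three distinct elements lie in $S$ with probability at most $\omega^3$, and four with probability at most $4\omega^4$.
\smallskip

The set $A'$ contains neither $0$ nor a pair $\{a,-a\}$. Hence, a nontrivial solution of the sparse equation involves three or four distinct elements. At most $n^2$ triples and at most $K$ quadruples arise in this way. Delete from $S$ one element of each such triple or quadruple contained in $S$. What remains is bi-Sidon, and its expected size is at least
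\[
\frac{\omega n}8-\omega^3n^2-4\omega^4K
\ge\omega n\Big(\frac18-\frac1{400}-\frac1{2000}\Big)
\gg\Big(\frac{n^4}K\Big)^{1/3}\gg\frac{N^{4/9}}{\log^{2/9}N}.
\]
This completes the proof. \qed

\section{Proof of Theorem \ref{alg}}

\parag{Rationals of bounded height.}
The sets in the next lemma are variants of Ruzsa's exponential Sidon set~\cite{Ruzsa93}, and we claim no novelty for the construction itself.

\begin{lemma}\label{twofields}
For odd primes $p<q$, the subset $\F_p\times(\F_q\setminus\{0\})$ of the ring $\F_p\times\F_q$ is a union of $2(q-1)$ bi-Sidon sets.
\end{lemma}

\begin{proof}
Let $\gamma$ be a primitive root modulo $q$. We use the sets
\[
\{(x\bmod p,\ c\gamma^x):x\in I\},
\]
where $c\in\F_q\setminus\{0\}$ and $I$ is one of the integer intervals $[0,\frac{p-1}2]$ and $[\frac{p+1}2,p-1]$. For $x_1,\ldots,x_4\in I$, the integer $\Delta=x_1+x_2-x_3-x_4$ satisfies $|\Delta|<\min\{p,q-1\}$.

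If the four corresponding points solve the additive equation, then the first coordinate gives $\Delta=0$. Thus, the pairs $\{\gamma^{x_1},\gamma^{x_2}\}$ and $\{\gamma^{x_3},\gamma^{x_4}\}$ have the same sum and the same product in $\F_q$, so they coincide. If the points solve the multiplicative equation, then the second coordinate gives $\Delta=0$. Now $\{x_1,x_2\}$ and $\{x_3,x_4\}$ have the same sum and the same product in $\F_p$. In both cases, the solution is trivial.
\end{proof}

To prove (i), we may assume that $0\notin A$. Let $y=C_1N^{1/2}\log H$, where $C_1$ is a large constant. Choose primes $p\in(y,2y]$ and $q\in(2y,4y]$ uniformly and independently. Each interval contains $\gg y/\log y$ primes, while a nonzero integer of absolute value at most $2H^2$ has $O(\log H/\log y)$ prime factors larger than $y$. Thus, $p$ divides any such integer with probability at most $\varepsilon=\frac1{10}N^{-1/2}$, and the same holds for $q$.

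Discard $u/v\in A$ if $p$ or $q$ divides $uv$, or if $pq$ divides $uv'-u'v$ for some other element $u'/v'\in A$. This happens with probability at most $2\varepsilon+N\varepsilon^2<\frac12$, so for some $p$ and $q$ at least $N/2$ elements survive. Reduction modulo $p$ and $q$ maps them injectively into $\F_p\times(\F_q\setminus\{0\})$, and it respects sums and products. By Lemma~\ref{twofields},
\[
|S_{bi}(A)|\ge\frac N{4q}\gg\frac{N^{1/2}}{\log H}.
\]

\parag{Prime fields.}
By \cite[Theorem 2(iii)]{PZ}, quoted after Theorem~\ref{alg}, it is enough to prove (ii) when $p$ is large and $|A|>p^{0.99}$. We first construct a bi-Sidon set of size $\gg p^{3/8}/\log^2p$ in $\F_p\setminus\{0\}$.

Let $k=\lfloor(p/5)^{1/4}\rfloor$. Let $U$ be the set of primes up to $k/4$, and $V$ the set of primes in $(k/2,k]$. Take an additive Sidon subset of $\{1,\ldots,k\}$ of size $\gg k^{1/2}$. Averaging over its translates by integers in $[-k,2k]$, we find an additive Sidon set $D\subset\Z$ such that
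\[
S=\{u/v:u\in U,\ v\in V,\ u+v\in D\}
\]
has size $\gg|U||V|k^{-1/2}\gg k^{3/2}/\log^2k$. We check that $S$ is bi-Sidon in $\Q$.
\begin{itemize}
\item Suppose that $\frac{u_1}{v_1}+\frac{u_2}{v_2}-\frac{u_3}{v_3}-\frac{u_4}{v_4}=0$. Collect the terms with a given denominator $v$. Their combined numerator is divisible by $v$ and has absolute value at most $k/2$, so it vanishes. Hence, either the terms cancel in pairs, or all four denominators equal $v$ and $u_1+u_2=u_3+u_4$ is a solution in the Sidon set $D-v$. Either way, the solution is trivial.
\item Suppose that $\frac{u_1u_2}{v_1v_2}=\frac{u_3u_4}{v_3v_4}$. By unique factorization, $\{u_1,u_2\}=\{u_3,u_4\}$ and $\{v_1,v_2\}=\{v_3,v_4\}$. If the solution is nontrivial, then $u_1\ne u_2$, $v_1\ne v_2$, and
\[
(u_1+v_1)+(u_2+v_2)=(u_1+v_2)+(u_2+v_1)
\]
is a nontrivial solution in $D$, which is impossible.
\end{itemize}

After clearing denominators, each of the equations $a=a'$, $a+b=a'+b'$, and $ab=a'b'$ in $S$ asserts the vanishing of an integer of absolute value at most $2k^4<p$. Thus, $S$ reduces injectively to a bi-Sidon subset of $\F_p\setminus\{0\}$. Its $p-1$ nonzero dilates are also bi-Sidon, and on average they contain at least
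\[
\frac{(|A|-1)|S|}{p-1}\gg\frac{p^{0.365}}{\log^2p}\gg|A|^{0.36}
\]
elements of $A$. This proves (ii). \qed

\end{document}
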